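\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainintro}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKc}{\mathfrak{KK}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

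\title[Localizing subcategories of $\B(X)$: a short proof]{A short proof of the classification of localizing subcategories for filtered C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nadareishvili's theorem that the localizing subcategories of the bootstrap category of C*-algebras filtered by $n$ ideals form a product, indexed by $\Spec\Z$, of lattices of noncrossing partitions of an $(n+1)$-gon. Filtrated K-theory and its Universal Coefficient Theorem are replaced by the choice of a Jordan basis, and the noncrossing condition comes from the fact that a morphism with a left and a right inverse is invertible.
\end{abstract}

\maketitle

\section{Introduction}

In a triangulated category with countable coproducts, call a subcategory \emph{localizing} if it is strictly full, triangulated and closed under these coproducts. To know the lattice of localizing subcategories is to know which objects can be built from which. This note concerns that lattice for a category of C*-algebras.

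Let $X=\{1,\dots,n\}$, with the sets $[i,n]$ as its nonempty open subsets. Every finite $T_0$-space whose open subsets are totally ordered has this form. A C*-algebra over $X$, or \emph{filtered C*-algebra}, is a C*-algebra $A$ with ideals
\[
0=I_{n+1}\subseteq I_n\subseteq\dots\subseteq I_1=A .
\]
The separable ones are the objects of a triangulated Kasparov category $\KKc(X)$. The $n$ filtrations of $\CC$ generate a localizing subcategory $\B(X)$, the \emph{bootstrap category} of Meyer and Nest~\cite{MN09}. We give a new proof of the following result.

\begin{mainintro}[Nadareishvili {\cite[Theorem 5.4]{Nad16}}]
The localizing subcategories of $\B(X)$ form a lattice isomorphic to $\prod_{p\in\Spec\Z}\NC_{n+1}$, where $\NC_{n+1}$ is the lattice of noncrossing partitions of an $(n+1)$-gon.
\end{mainintro}

\subsection*{Earlier classifications}
The case $n=1$ is due to Dell'Ambrogio~\cite{Del11}, who adapted Neeman's work on commutative noetherian rings~\cite{Nee92}. Noncrossing partitions appear in the classification of subcategories of quiver representations by Ingalls and Thomas~\cite{IT09}. Antieau and Stevenson~\cite{AS16} combined the two phenomena for derived categories of Dynkin quivers over commutative noetherian rings. In type $A_n$ over $\Z$, their result is the algebraic analogue of Theorem~\ref{main}.

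The only proof of Theorem~\ref{main} that we know of is Nadareishvili's~\cite{Nad16}; see also his thesis~\cite{NadT}. It rests on filtrated K-theory~\cite{MN12}: the ring of natural transformations between the K-groups of all subquotients, the structure theory of exact modules over this ring and over its reductions, and the resulting Universal Coefficient Theorem over $X$. These yield generators for each localizing subcategory. A case analysis of intervals then shows that the generators can be read off from supports, and a further argument matches supports with noncrossing partitions.

\subsection*{The present proof}
We use neither that homological theory nor the intermediate classification by supports. The generators of $\B(X)$, together with the zero object, form a chain
\[
0=P_0\to P_1\to\dots\to P_n .
\]
Its terms are the vertices of the polygon. Let $C_{ab}^p$ be the cone of $P_a\to P_b$ with coefficients in the residue field at $p$. The proof has three steps.
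\begin{enumerate}
\item Every localizing subcategory $\Lc$ is generated by objects $C_{ab}^p$. Indeed, with field coefficients, each string of a Jordan basis for $\K_*(I_n)\to\dots\to\K_*(I_1)$ gives a morphism out of a cone, and these morphisms add up to an isomorphism.
\item The pairs $a,b$ with $C_{ab}^p\in\Lc$ define a noncrossing partition. Indeed, the invertible arrows of a chain in any category do so, and we look at a chain in $\B(X)/\Lc$.
\item Every noncrossing partition occurs. Indeed, two different blocks are told apart by the K-theory of a single subquotient.
\end{enumerate}
Besides the formal properties of $\KKc(X)$ and of Verdier quotients, we quote only the classical, non-equivariant Universal Coefficient and K\"unneth Theorems.

Several ingredients have a history, although we prove all of them. The reduction to field coefficients (Lemma~\ref{fields}) is that of \cite{Del11} and \cite[Lemma 3.5]{Nad16}. The statement of Proposition~\ref{decomp} occurs in the proof of \cite[Lemma 4.3]{Nad16}, where it is deduced from filtrated K-theory. Lemma~\ref{separate} is a variant of the separating decompositions in the proof of \cite[Theorem 5.3]{Nad16}. The diagram of the groups $\K_*(I_i)$ is the invariant studied by Bentmann and Meyer~\cite{BM17}. Labelling indecomposable objects by chords, and subcategories by the chords they contain, is familiar for representations of type $A$; see \cite[Section 4]{Rin15} and \cite{GS16}, and compare step (3) with \cite[Remark 3.8]{GZ21}. Lemma~\ref{chain} is the two-out-of-six property of isomorphisms~\cite{DHKS04}. Our contribution is the direct proof of Proposition~\ref{decomp} and the short passage from there to the theorem.

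Section~\ref{prelim} lists the facts we quote and introduces the cones. Section~\ref{generators} carries out step (1). Section~\ref{classification} carries out steps (2) and (3), which completes the proof. In Section~\ref{supports} we recover the description by supports of~\cite{Nad16} as a corollary.

\section{Preliminaries}\label{prelim}

We write $\langle S\rangle$ for the localizing subcategory generated by $S$. A localizing subcategory $\Lc$ is closed under direct summands: if $A\oplus B\in\Lc$, then $T=\bigoplus_{\mathbb N}(A\oplus B)$ lies in $\Lc$, and $T\cong A\oplus T$ gives $A\in\Lc$. Consequently, a morphism becomes invertible in the Verdier quotient by $\Lc$ if and only if its cone lies in $\Lc$ \cite[Proposition 2.1.35]{Nee01}. By Bott periodicity we may write exact triangles in Kasparov categories as $A\to B\to C\to\Sigma A$, and we call $C$ the cone of $A\to B$.

\subsection{Coefficients}
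Let $\B=\langle\CC\rangle\subseteq\KKc$ be the usual bootstrap category. We use the following consequences of the classical Universal Coefficient Theorem; see \cite{RS87} or \cite[Section 2]{Del11}. For each countable abelian group $G$ there is an object $\kappa(G)\in\B$ with $\K_0=G$ and $\K_1=0$. It is unique up to isomorphism and can be chosen nuclear, and K-theory gives an isomorphism
\begin{equation}\label{uct}
\KK_0\big(\kappa(G),\kappa(G')\big)\cong\Hom(G,G').
\end{equation}
Thus $\kappa$ is an additive functor with $\kappa(\Z)=\CC$. It preserves countable direct sums and takes short exact sequences to exact triangles, as one sees by computing the K-theory of a sum and of a cone. For $E\in\B$ and separable $D$, the K\"unneth Theorem gives a natural exact sequence
\[
0\to\K_*(D)\otimes\K_*(E)\to\K_*(D\otimes E)\to\Tor\big(\K_*(D),\K_{*+1}(E)\big)\to0 .
\]

For $p\in\Spec\Z$ let $\F_p$ be the residue field, so that $\F_0=\Q$. Put $\kappa(p)=\kappa(\F_p)$, and let $\eta\colon\CC\to\kappa(p)$ be induced by $\Z\to\F_p$. By the K\"unneth Theorem, $\K_*(\kappa(q)\otimes\kappa(p))\neq0$ if and only if $q=p$.

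\subsection{Filtered C*-algebras}
Intervals are understood to be nonempty. For an interval $Y=[c,d]\subseteq X$, put $A(Y)=I_c/I_{d+1}$. For $b\in X$, let $P_b$ be $\CC$ with $I_i=\CC$ for $i\le b$ and $I_i=0$ for $i>b$. Put $P_0=0$. Then $P_b(Y)$ is $\CC$ if $b\in Y$ and zero otherwise, and $\B(X)=\langle P_1,\dots,P_n\rangle$. For $a\le b$ there is a canonical morphism $P_a\to P_b$, given by the identity of $\CC$ when $a\geq1$.

We need three basic properties of the triangulated category $\KKc(X)$; see \cite[Section 3]{MN09}.
\begin{itemize}
\item It has countable coproducts. The functors $A\mapsto\K_*(A(Y))$ are homological, take countable values, and commute with suspension and countable coproducts.
\item The minimal tensor product is an associative and unital action $\KKc(X)\times\KKc\to\KKc(X)$, which is exact and preserves countable coproducts in each variable. For nuclear $D$ we have $(A\otimes D)(Y)=A(Y)\otimes D$.
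\item For $i\in X$, evaluation at $[1]\in\K_0(\CC)$ is a natural isomorphism
\begin{equation}\label{adj}
H_i(A):=\KK_*(X;P_i,A)\cong\K_*\big(A([i,n])\big).
\end{equation}
\end{itemize}
Composition with the morphisms $P_{i-1}\to P_i$ gives maps $H_n(A)\to\dots\to H_1(A)\to H_0(A):=0$.

The functors $H_i$ jointly detect isomorphisms in $\B(X)$. Indeed, if they all vanish on the cone $C$ of a morphism, then the objects $B$ with $\KK_*(X;B,C)=0$ form a localizing subcategory containing every $P_i$. This subcategory contains $C$, so $C=0$.

\begin{remark}
In \cite{Nad16}, localizing subcategories are required to be closed under all coproducts that exist. In $\B(X)$ this is the same condition. If $A=\coprod_jA_j$, the projections $A\to A_j$ show that $\bigoplus_jH_i(A_j)$ embeds in the countable group $H_i(A)$. So only countably many $A_j$ are nonzero.
\end{remark}

We abbreviate
\[
A^p=A\otimes\kappa(p),\qquad \eta_A=\id_A\otimes\eta\colon A\to A^p,\qquad F_{p,Y}(A)=\K_*\big(A^p(Y)\big).
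\]
The objects on which $F_{p,Y}$ vanishes form a localizing subcategory.

\begin{definition}
For $0\le a\le b\le n$, let $C_{ab}$ be the cone of $P_a\to P_b$. We say that an interval $Y\subseteq X$ \emph{separates} $a$ and $b$ if one of them lies in $Y$ and the other does not.
\end{definition}

\begin{lemma}\label{cones}
Let $0\le a<b\le n$ and $p,q\in\Spec\Z$.
\begin{enumerate}
\item[(i)] $F_{p,Y}(C_{ab}^q)\ne0$ if and only if $q=p$ and $Y$ separates $a$ and $b$.
\item[(ii)] If $a<i\le b$, then $H_i(C_{ab}^p)$ is a one-dimensional $\F_p$-vector space, spanned by the composite $P_i\to P_b\to C_{ab}\to C_{ab}^p$. Otherwise it is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ does not separate $a$ and $b$, then $P_a(Y)\to P_b(Y)$ is an isomorphism, so $\K_*(C_{ab}(Y))=0$. If it does, this map is $0\to\CC$ or $\CC\to0$, so $\K_*(C_{ab}(Y))$ is a single copy of $\Z$. The K\"unneth Theorem now gives (i). The interval $[i,n]$ separates $a$ and $b$ exactly when $a<i\le b$. In that case $H_i(P_b)\to H_i(C_{ab})$ is an isomorphism, and $H_i(P_b)\cong\Z$ is generated by $P_i\to P_b$. So (ii) follows from \eqref{adj} and the K\"unneth Theorem.
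\end{proof}

\section{Generators for localizing subcategories}\label{generators}

\subsection{Reduction to residue fields}

\begin{lemma}\label{fields}
Let $A\in\B(X)$ and let $\Lc\subseteq\B(X)$ be localizing. Then $A\in\Lc$ if and only if $A^p\in\Lc$ for all $p\in\Spec\Z$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the class of countable abelian groups $G$ with $A\otimes\kappa(G)\in\Lc$. It is closed under countable direct sums, and if it contains two terms of a short exact sequence, then it contains the third. If $\Z\in\mathcal G$, free resolutions show that every $\F_p$ lies in $\mathcal G$.

Conversely, suppose that $\mathcal G$ contains every $\F_p$. Then it contains all finite abelian groups, and in particular $G_k=\frac1{k!}\Z/\Z$. The exact sequences
\[
0\to\bigoplus_kG_k\xrightarrow{\id-\mathrm{shift}}\bigoplus_kG_k\to\Q/\Z\to0,
\qquad 0\to\Z\to\Q\to\Q/\Z\to0
\]
show that it contains $\Q/\Z$ and then $\Z$.
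\end{proof}

In particular, $A^p\in\B(X)$ whenever $A\in\B(X)$.

\begin{lemma}\label{extend}
Let $A,C\in\B(X)$ and $M=A^p$. Then $\KK_*(X;C,M)$ is an $\F_p$-vector space, and every morphism $f\colon C\to M$ factors through $\eta_C\colon C\to C^p$.
\end{lemma}

\begin{proof}
By \eqref{uct}, the endomorphism ring of $\kappa(p)$ is $\F_p$. It acts on $M$, which proves the first claim. If $p\neq0$, then $pf=0$, and the exact triangle $C\xrightarrow{p}C\to C^p\to\Sigma C$ gives the factorization. If $p=0$, then $\id\otimes\eta\colon\kappa(0)\to\kappa(0)\otimes\kappa(0)$ is invertible in $\B$, because it induces the isomorphism $\Q\to\Q\otimes\Q$ on K-theory. Hence $\eta_M$ is invertible, and $f=\eta_M^{-1}\circ(f\otimes\id)\circ\eta_C$.
\end{proof}

\subsection{Decomposition into cones}
The next lemma is the graded Jordan normal form of a nilpotent map. We recall the usual proof, which works in any dimension.

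\begin{lemma}\label{jordan}
Let $V_n\to\dots\to V_1\to V_0=0$ be linear maps between vector spaces. Write $v|_i$ for the image in $V_i$ of $v\in V_b$, where $i\le b$. There is a family of triples $(a_s,b_s,v_s)$ with $0\le a_s<b_s\le n$, $v_s\in V_{b_s}$ and $v_s|_{a_s}=0$, such that for each $i$ the vectors $v_s|_i$ with $a_s<i\le b_s$ form a basis of $V_i$.
\end{lemma}

\begin{proof}
Filter $V_i$ by the kernels $N_a^i=\ker(V_i\to V_a)$. The successive quotients are $Q_a^i=N_a^i/N_{a+1}^i$ for $0\le a<i$. Fix $a<n$. The maps $v\mapsto v|_{a+1}$ identify the spaces $Q_a^i$ with a flag
\[
Q_a^n\subseteq Q_a^{n-1}\subseteq\dots\subseteq Q_a^{a+1}
\]
in $V_{a+1}$. Choose a basis of $Q_a^n$, extend it to a basis of $Q_a^{n-1}$, and so on. Lift each basis vector that first appears in $Q_a^b$ to some $v\in N_a^b$, and record the triple $(a,b,v)$. For $i>a$, the vectors $v_s|_i$ with $a_s=a$ and $b_s\ge i$ then represent a basis of $Q_a^i$. Taken together for $a=0,\dots,i-1$, they form a basis of $V_i$.
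\end{proof}

\begin{proposition}\label{decomp}
For $A\in\B(X)$ and $p\in\Spec\Z$, the object $A^p$ is a countable direct sum of objects of the form $C_{ab}^p$ and $\Sigma C_{ab}^p$.
\end{proposition}

\begin{proof}
Put $M=A^p$. Apply Lemma~\ref{jordan} to the even and the odd part of the chain of countable $\F_p$-vector spaces $H_n(M)\to\dots\to H_0(M)$. We get countably many morphisms
\[
v_s\colon\Sigma^{e_s}P_{b_s}\to M,\qquad e_s\in\{0,1\},
\]
whose composites with $\Sigma^{e_s}P_{a_s}\to\Sigma^{e_s}P_{b_s}$ vanish. So $v_s$ factors through the cone $\Sigma^{e_s}C_{a_sb_s}$, and then through $\Sigma^{e_s}C_{a_sb_s}^p$ by Lemma~\ref{extend}. These factorizations define a morphism
\[
f\colon\bigoplus_s\Sigma^{e_s}C_{a_sb_s}^p\longrightarrow M .
\]
By Lemma~\ref{cones}(ii), the value of $H_i$ on the source has a basis indexed by the $s$ with $a_s<i\le b_s$, and $H_i(f)$ sends the basis vector with index $s$ to $v_s|_i$. Thus each $H_i(f)$ carries a basis to a basis, and $f$ is an isomorphism.
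\end{proof}

\begin{cor}\label{generated}
Every localizing subcategory $\Lc\subseteq\B(X)$ is generated by the objects $C_{ab}^p$ that it contains.
\end{cor}

\begin{proof}
Let $\Lc'\subseteq\Lc$ be the localizing subcategory they generate, and let $A\in\Lc$. By Lemma~\ref{fields}, each $A^p$ lies in $\Lc$, and hence so do its direct summands. Proposition~\ref{decomp} gives $A^p\in\Lc'$ for all $p$. So $A\in\Lc'$ by Lemma~\ref{fields}.
\end{proof}

\section{Classification by noncrossing partitions}\label{classification}

\subsection{Noncrossing partitions}
Label the vertices of an $(n+1)$-gon by $0,\dots,n$, and identify partitions with equivalence relations. A partition is \emph{noncrossing} if $a<b<c<d$, $a\sim c$ and $b\sim d$ together imply $b\sim c$. We write $\sigma\le\tau$ if every block of $\sigma$ lies in a block of $\tau$. With this order the noncrossing partitions form the lattice $\NC_{n+1}$ of Kreweras~\cite{Kre72}. The opposite order, which is used in \cite{Nad16}, gives an isomorphic lattice; this classical fact is reproved in Corollary~\ref{dual}.

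\begin{lemma}\label{chain}
Let $Z_0\to\dots\to Z_n$ be morphisms in any category. For $a\le b$, let $a\sim b$ and $b\sim a$ both mean that the composite $Z_a\to Z_b$ is invertible. Then $\sim$ is a noncrossing partition.
\end{lemma}

\begin{proof}
The relation is reflexive and symmetric. It is transitive because if two of $f$, $g$ and $gf$ are invertible, then so is the third. Let $a<b<c<d$. If $a\sim c$, then $Z_b\to Z_c$ has a right inverse. If $b\sim d$, it has a left inverse. If both hold, then $b\sim c$.
\end{proof}

\begin{lemma}\label{separate}
If $a$ and $b$ lie in different blocks of $\sigma\in\NC_{n+1}$, then they are separated by an interval $Y\subseteq X$ that is a union of blocks of $\sigma$.
\end{lemma}

\begin{proof}
Name the two blocks $S$ and $T$ so that $\min S<\min T$, and let $Y=[\min T,\max T]$. Then $T\subseteq Y\subseteq X$. A block with points both inside and outside $Y$ would cross $T$, so $Y$ is a union of blocks. It does not contain $\min S$, so it is disjoint from $S$.
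\end{proof}

\subsection{Classification}
Let $\Lc\subseteq\B(X)$ be localizing and let $p\in\Spec\Z$. Apply Lemma~\ref{chain} to the chain $P_0^p\to\dots\to P_n^p$ in the Verdier quotient $\B(X)/\Lc$. The result is a noncrossing partition $\pi_p(\Lc)$ such that, for $a\le b$,
\[
a\sim b\text{ in }\pi_p(\Lc)\iff C_{ab}^p\in\Lc .
\]

\begin{theorem}\label{main}
The map $\Lc\mapsto\pi(\Lc)=(\pi_p(\Lc))_p$ is an isomorphism from the lattice of localizing subcategories of $\B(X)$ onto $\prod_{p\in\Spec\Z}\NC_{n+1}$. Its inverse sends $\sigma=(\sigma_p)_p$ to
\[
\Lc_\sigma=\big\langle C_{ab}^p\bigm| p\in\Spec\Z,\ a<b,\ a\sim b\text{ in }\sigma_p\big\rangle .
\]
\end{theorem}

\begin{proof}
Both maps preserve the order, so it suffices to show that they are mutually inverse. Corollary~\ref{generated} says that $\Lc_{\pi(\Lc)}=\Lc$.

By definition, $\sigma_p\le\pi_p(\Lc_\sigma)$. For the reverse inequality, let $a<b$ lie in different blocks of $\sigma_p$, and choose $Y$ as in Lemma~\ref{separate}. This interval separates no two points of the same block of $\sigma_p$. By Lemma~\ref{cones}(i), the functor $F_{p,Y}$ vanishes on all the generators of $\Lc_\sigma$, and hence on $\Lc_\sigma$, but it does not vanish on $C_{ab}^p$. Therefore $C_{ab}^p\notin\Lc_\sigma$. This proves $\pi(\Lc_\sigma)=\sigma$.
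\end{proof}

\section{Supports}\label{supports}

We now deduce the other forms of the classification given in \cite{Nad16}. As there, put $\supp A=\{(p,Y)\mid F_{p,Y}(A)\ne0\}$ and $\supp\Lc=\bigcup_{A\in\Lc}\supp A$. Lemma~\ref{cones}(i) says that $\supp C_{ab}^p=\{p\}\times B_{ab}$, where $B_{ab}$ is the set of intervals separating $a$ and $b$. The sets $B_{ab}$ with $a<b$ are the maximal boxes of \cite{Nad16}, written there as $B_{[a,b-1]}$ if $a\ge1$ and as $B_{[b,n]}$ if $a=0$. So the first two parts of the next corollary recover \cite[Theorem 4.9]{Nad16}.

\begin{cor}\label{support}
Let $\Lc,\Lc'\subseteq\B(X)$ be localizing.
\begin{enumerate}
\item[(i)] $\Lc'\subseteq\Lc$ if and only if $\supp\Lc'\subseteq\supp\Lc$.
\item[(ii)] The supports of localizing subcategories are exactly the unions of sets of the form $\{p\}\times B_{ab}$.
\item[(iii)] $(p,Y)\notin\supp\Lc$ if and only if $Y$ is a union of blocks of $\pi_p(\Lc)$.
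\end{enumerate}
\end{cor}

\begin{proof}
The kernel of each $F_{p,Y}$ is localizing, so $\supp\langle S\rangle=\bigcup_{A\in S}\supp A$. With Corollary~\ref{generated}, this gives (ii) and (iii). By (iii) and Lemma~\ref{separate}, $C_{ab}^p\notin\Lc$ implies $\supp C_{ab}^p\not\subseteq\supp\Lc$. So if $\supp\Lc'\subseteq\supp\Lc$, every $C_{ab}^p$ in $\Lc'$ lies in $\Lc$, and $\Lc'\subseteq\Lc$. The converse is clear.
\end{proof}

In \cite{Nad16}, a localizing subcategory is labelled by the relations $\psi_p(\Lc)$ on the set $\{1,\dots,n+1\}$ in which $c<d$ are related if and only if $(p,[c,d-1])\notin\supp\Lc$.

\begin{cor}\label{dual}
The map $\Lc\mapsto(\psi_p(\Lc))_p$ is a lattice isomorphism onto the product, over $\Spec\Z$, of the lattices of noncrossing partitions of $\{1,\dots,n+1\}$ with the opposite order.
\end{cor}

\begin{proof}
By the six-term exact sequence, $c<d$ are related if and only if the natural map $\K_*(I_d\otimes\kappa(p))\to\K_*(I_c\otimes\kappa(p))$ is invertible for every $A\in\Lc$. Hence $\psi_p(\Lc)$ is a noncrossing partition, by Lemma~\ref{chain} applied to a chain of functors on $\Lc$.

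By Corollary~\ref{support}(iii), $\psi_p(\Lc)=k(\pi_p(\Lc))$, where $c<d$ are related in $k(\sigma)$ if and only if $[c,d-1]$ is a union of blocks of $\sigma$. Every $\sigma\in\NC_{n+1}$ occurs as some $\pi_p(\Lc)$, so $k(\sigma)$ is always a noncrossing partition. Clearly $\sigma\le\tau$ implies $k(\tau)\le k(\sigma)$, and Lemma~\ref{separate} gives the converse. Thus $k$ is an injection between finite sets of equal size, and therefore an order-reversing isomorphism. Now apply Theorem~\ref{main}.
\end{proof}

The map $k$ is the Kreweras complement~\cite{Kre72}. It turns our partition of the vertices of the polygon into Nadareishvili's partition, which can be viewed as a partition of its sides.

\subsection{Case of extensions}
Let $n=2$, so that an object is an extension $I\triangleleft A$. Up to suspension, the cones $C_{01}$, $C_{02}$ and $C_{12}$ are
\[
0\triangleleft\CC,\qquad \CC\triangleleft\CC,\qquad \mathrm C_0((0,1))\triangleleft\mathrm C_0((0,1]).
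\]
For each $p$, a localizing subcategory contains none, exactly one, or all three of the objects $C_{ab}^p$. These are the five partitions of a triangle, and they form a lattice that is not distributive. For $n\ge2$ this lattice is a sublattice of $\NC_{n+1}$, namely that of the partitions in which $3,\dots,n$ are singletons. So for $n\ge2$ the lattice of localizing subcategories of $\B(X)$ is not isomorphic to a sublattice of a power set, as was shown in \cite[Theorem 4.12]{Nad16}.

\begin{thebibliography}{99}

\bibitem{AS16} B.~Antieau and G.~Stevenson, \emph{Derived categories of representations of small categories over commutative noetherian rings}, Pacific J. Math. \textbf{283} (2016), 21--42.

\bibitem{BM17} R.~Bentmann and R.~Meyer, \emph{A more general method to classify up to equivariant KK-equivalence}, arXiv:1405.6512.

\bibitem{Del11} I.~Dell'Ambrogio, \emph{Localizing subcategories in the bootstrap category of separable C*-algebras}, J. K-Theory \textbf{8} (2011), 493--505; arXiv:1003.0183.

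\bibitem{DHKS04} W.~G. Dwyer, P.~S. Hirschhorn, D.~M. Kan and J.~H. Smith, \emph{Homotopy limit functors on model categories and homotopical categories}, Math. Surveys Monogr. 113, Amer. Math. Soc., 2004.

\bibitem{GS16} S.~Gratz and G.~Stevenson, \emph{On the graded dual numbers, arcs, and non-crossing partitions of the integers}, arXiv:1611.02070.

\bibitem{GZ21} S.~Gratz and A.~Zvonareva, \emph{Lattices of t-structures and thick subcategories for discrete cluster categories}, arXiv:2110.08606.

\bibitem{IT09} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009), 1533--1562.

\bibitem{Kre72} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{MN09} R.~Meyer and R.~Nest, \emph{C*-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009), 215--252; arXiv:0712.1426.

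\bibitem{MN12} R.~Meyer and R.~Nest, \emph{C*-algebras over topological spaces: filtrated K-theory}, Canad. J. Math. \textbf{64} (2012), 368--408; arXiv:0810.0096.

\bibitem{Nad16} G.~Nadareishvili, \emph{Localizing subcategories in the bootstrap category of filtered C*-algebras}, arXiv:1602.00407.

\bibitem{NadT} G.~Nadareishvili, \emph{A classification of localizing subcategories by relative homological algebra}, doctoral thesis, Universit\"at G\"ottingen.

\bibitem{Nee92} A.~Neeman, \emph{The chromatic tower for $D(R)$}, with an appendix by M.~B\"okstedt, Topology \textbf{31} (1992), 519--532.

\bibitem{Nee01} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem{Rin15} C.~M. Ringel, \emph{The Catalan combinatorics of the hereditary artin algebras}, arXiv:1502.06553.

\bibitem{RS87} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

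\end{thebibliography}

\end{document}
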